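\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\AR}{\mathrm{AR}}

\begin{document}
\title{The anti-Ramsey number for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the anti-Ramsey number of every large tree asymptotically, and that of every large tree of bounded degree up to an additive constant. We also prove a conjecture of Jiang and West from 2004.
\end{abstract}

\section{Introduction}

An edge-colored graph is \emph{rainbow} if no color is repeated on it. The anti-Ramsey number $\AR(n,H)$ is the largest number of colors that can be used on the edges of $K_n$ without creating a rainbow $H$.

This function goes back to Erd\H{o}s, Simonovits and S\'os \cite{ESS}. They obtained lower bounds by taking a rainbow graph that contains none of the graphs $H-e$ and giving one more color to all other edges. For a tree $T$ on $k$ vertices there are two natural choices of this graph.

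Let $m=m(T)$ be the minimum, over all edges $e$, of the order of the larger component of $T-e$. The first choice is a disjoint union of copies of $K_{m-1}$. Let $s_j=s_j(T)$ be the least size of a set $I$ such that, for some edge $e$, the set $I$ is independent in $T-e$ and all components of $T-e-I$ have at most $j$ vertices. If $s_j\ge1$, the second choice is the join of $s_j-1$ independent vertices with disjoint copies of $K_j$. Hence
\begin{equation}\label{lower}
\AR(n,T)\ge\Big(\frac m2-1\Big)n-O(1)\quad\text{and}\quad \AR(n,T)\ge\Big(s_j+\frac{j-3}2\Big)n-O(1).
\end{equation}
Here and below $O(1)$ may depend on $T$. Note that $s_1$ is the minimum, over $e$, of the total size of the smaller bipartition classes of the two components of $T-e$.

The value of $\AR(n,T)$ is known for special trees, including paths \cite{SS,Yuan}, stars \cite{Jiang,MB} and double stars \cite{FGLX}. Yuan's theorem \cite{Yuan} on paths is exact for all $n$. For a general tree, Jiang and West \cite{JW} proved
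$\lfloor (k-3)/2\rfloor n/2-O(1)\le \AR(n,T)\le (k-2)n$,
and conjectured that $\AR(n,T)\le (k-3)n/2+O(1)$ (see also \cite[Conjecture 2]{FGLX}). The recently proved Erd\H{o}s--S\'os theorem lowers their upper bound to $(k-2)n/2$, which still leaves a factor of about two.

Our main result closes this gap for every large tree. Put $\mu(T)=\max\{m/2,s_1\}$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a $k_0$ such that, for every tree $T$ on at least $k_0$ vertices and all sufficiently large $n$,
\[(1-\varepsilon)\mu(T)\,n\le \AR(n,T)\le(1+\varepsilon)\mu(T)\,n.\]
\end{theorem}

For trees of bounded degree we find the coefficient of $n$ exactly.

\begin{theorem}\label{exact}
For every $\Delta$ there is a $k_0$ such that every tree $T$ on at least $k_0$ vertices with maximum degree at most $\Delta$ satisfies
\[\AR(n,T)=\max\Big\{\frac m2-1,\ s_1-1,\ s_2-\frac12,\ s_3,\ s_4+\frac12\Big\}\,n+O(1).\]
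\end{theorem}

For example, for fixed $d\ge3$ the complete $d$-ary tree of large height $h$ has anti-Ramsey number $(d^h/2-1)n+O(1)$. We also settle the conjecture of Jiang and West, which turns out to follow quickly from the Erd\H{o}s--S\'os theorem.

\begin{theorem}\label{conj}
If $T$ is a tree on $k\ge3$ vertices, then $\AR(n,T)\le (k-3)n/2+2k^2$ for all $n$.
\end{theorem}

The proofs of Theorems \ref{main} and \ref{exact} start from a bounded set $W$ outside which a rainbow graph using all the colors contains no $T-e$. For Theorem \ref{main} we embed $T$ piece by piece, joining the pieces through $W$. For Theorem \ref{exact} we use the stability method, as Yuan did for paths.

The exact coefficient for trees of large degree remains open. The balanced double star \cite{FGLX} shows that terms of \eqref{lower} with $j>4$ are then needed.

\section{Notation and basic lemmas}

Throughout, $T$ is a tree on $k$ vertices and $c$ is a coloring of $K_n$ with no rainbow $T$. A \emph{representing graph} is a spanning subgraph with exactly one edge of each color. \emph{Bounded} means bounded independently of $n$. We write $\mu=\mu(T)$, so that $k/4\le\mu\le k/2$.

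Fix an edge $e_0$ attaining $m$, and call the components of $T-e_0$ the \emph{halves} of $T$. A \emph{scheme} is a pair $(e,I)$, where $I$ consists of one bipartition class of each component of $T-e$. Fix a scheme $(e_1,I_1)$ with $|I_1|=s_1$.

We use two known theorems. The first was proved by GPT-6 Astra in 2026; see \cite{RS,Wood}.

\begin{theorem}[Erd\H{o}s--S\'os theorem]\label{ES}
Every $n$-vertex graph with more than $(t-2)n/2$ edges contains every tree on $t\ge2$ vertices.
\end{theorem}

The second is the main theorem of \cite{P} combined with the stability theorem stated in Section 1.3 of that paper. The latter builds on work of Besomi, Pavez-Sign\'e and Stein \cite{BPS}.

\begin{theorem}[Pokrovskiy \cite{P}]\label{stab}
Let $1/t\ll\varepsilon\ll\alpha\ll1/\Delta$, and let $X$ be a $t$-vertex tree of maximum degree at most $\Delta$. Every $X$-free graph of average degree at least $(1-\varepsilon)t$ has either\\
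(a) a subgraph of order at most $(1+\alpha)t$ and minimum degree at least $(1-\alpha)t$, or\\
(b) a bipartite subgraph with all degrees at least $(1-\alpha)t/2$ in one class and at least $5t$ in the other.
\end{theorem}

The next three lemmas deal with the colors.

\begin{lemma}\label{lex}
Let $C_1,C_2,\dots$ be disjoint sets of colors.\\
(a) There are no $k$ disjoint sets $\{x_i,y_i\}$, with $x_i=y_i$ allowed, such that $c(x_iy_j),c(y_ix_j)\in C_i$ whenever $i<j$.\\
(b) Among any $2^k$ vertices $x_i$ there are two with $c(x_ix_j)\notin C_i\cup C_j$.
\end{lemma}
\begin{proof}
(a) Order $V(T)$ so that every vertex but the last has exactly one later neighbor. Sending the $i$th vertex to $x_i$ or $y_i$, according to its class, gives a rainbow $T$.

(b) Otherwise direct $i$ to $j$ when $c(x_ix_j)\in C_i$. This tournament has a transitive subtournament of order $k$, contrary to (a).
\end{proof}

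\begin{lemma}\label{bip}
There is no rainbow $K_{s_1,2^k}$.
\end{lemma}
\begin{proof}
Let $K$ be one, with classes $W_0$ and $Y$, where $|W_0|=s_1$. We choose an image $f$ for $e_1$. If both ends of $e_1$ are in $I_1$, take $f$ inside $W_0$. If one is, take $f$ in $K$. If neither is, use Lemma \ref{lex}(b) to take $f$ inside $Y$ so that no edge of $K$ meeting $f$ has color $c(f)$. After we delete at most one vertex of $Y\setminus V(f)$, the graph $K+f$ is rainbow and contains $T$.
\end{proof}

\begin{lemma}\label{core}
There are a representing graph $G$ and a set $W$ of at most $2k^3$ vertices such that, for every edge $e$ of $T$, some component of $T-e$ is not a subgraph of $G-W$.
\end{lemma}
\begin{proof}
For as long as possible, choose vertex-disjoint rainbow forests $F_1,F_2,\dots$, each a copy of some $T-e$, so that no color of $F_j$ occurs on an edge of $K_n$ meeting an earlier forest.

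Suppose that $k$ of them correspond to the same edge $e=xy$, and let $x_i,y_i$ be the images of $x,y$. For $i<j$, the edge $x_iy_j$ joins a component of $F_i$ and a component of $F_j$ into a copy of $T$. Its color does not occur in $F_j$, so it occurs in $F_i$. The same holds for $y_ix_j$, contrary to Lemma \ref{lex}(a).

Hence the forests cover a set $W$ of at most $k^3$ vertices. Represent every color that occurs at $W$ by an edge meeting $W$. Then $G-W$ contains no $T-e$. Finally, for each $e$, if a component of $T-e$ has a copy in $G-W$, add the vertices of one such copy to $W$.
\end{proof}

A nonempty set $W\subseteq V(G)$ is \emph{closed} if any $100^k|W|$ or fewer vertices together meet at most $|G|$ edges of $G-W$. If $G$ is $T$-free, then every bounded set lies in a bounded closed set. Indeed, $e(G)\le k|G|/2$, so a violating set can be added at most $k$ times.

\begin{lemma}\label{hub}
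Let $0<\theta<10^{-3}$ and $k\ge\theta^{-3}$. Let $W$ be a closed set in a $T$-free $n$-vertex graph $G$, and suppose that $D=\theta^5kn/|W|\ge k$. Let $R_0$ be a set of at least $\theta n$ vertices outside $W$, each with at least $2\theta k$ neighbors in $W$ and at least $\theta k$ outside $W$. Then there are nonempty sets $H\subseteq W$ and $R\subseteq R_0$ such that\\
(a) every vertex of $R$ has at most $\theta k$ neighbors in $W\setminus H$;\\
(b) for every $z\in H$ and every set $U$ of at most $2k$ vertices, $G-W-U$ has a bipartite subgraph of minimum degree at least $\theta^2k/16$, one class of which lies in $R$ and contains at least $D$ neighbors of $z$.
\end{lemma}
\begin{proof}
Let each vertex of $R_0$ select $\lceil\theta k\rceil$ of its edges in $G-W$. By a random choice there is $R\subseteq R_0$ such that the edges that are selected by $R$ and leave $R$ form a bipartite graph $L$ with at least $\theta^2kn/4$ edges. Delete the at most $\theta^{-5}|W|$ vertices of degree above $D$. This loses at most $n$ edges.

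Put $b=\theta^2k/8$ and $H=W$. While possible, delete one of the following:
\begin{itemize}
\item a nonempty set $Q\subseteq V(L)$ that meets at most $b|Q|$ edges of $L$;
\item a vertex of $H$ with fewer than $40D/\theta^2$ neighbors in $R$;
\item a vertex of $R$ that violates (a).
\end{itemize}
The second rule removes at most $40\theta^3kn$ edges between $H$ and $R$, so the third is used at most $40\theta^2n$ times. Altogether $L$ loses at most $n+bn+80\theta^3kn<\theta^2kn/4$ edges. Thus $R$ remains nonempty, and by (a) so does $H$.

For (b), repeatedly delete vertices of degree below $b/2$ from $L-U$. The deleted set $Q$ meets at most $2kD+b|Q|/2$ edges of $L$, so $|Q|\le32D/\theta^2$. At least $D$ neighbors of $z$ in $R$ survive.
\end{proof}

The last lemma is a local statement of Erd\H{o}s--S\'os type for trees of depth two. The ordinary statement for these trees is due to McLennan \cite{McL}. The proof is in Appendix A.

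\begin{lemma}\label{share}
Every graph $G$ has weights $0\le\sigma(v)\le\deg(v)$ with $\sum_v\sigma(v)\ge e(G)$ and the following property. Every rooted tree of depth at most two, with root degree at most $\sigma(v)$ and at most $2\sigma(v)$ edges, has a copy in $G$ with root $v$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

The lower bound follows from \eqref{lower}. Let $1/\eta\ge10$ be an integer and $\theta=\eta^4$. Let $k$ be large in terms of $\eta$, and $n$ large in terms of $k$. In this section $o(\cdot)$ refers to $k\to\infty$. Suppose that $c$ has at least $(1+10\eta)\mu n$ colors.

Take $G$ and $W$ from Lemma \ref{core}, enlarge $W$ to a bounded closed set, and put $D=\theta^5kn/|W|$. Delete from $G$ every edge whose color occurs inside $W$ or on more than $D^2/(10k)$ edges of $K_n$. The number of such edges is bounded.

Put $\Gamma=G-W$. Since $\Gamma$ omits a half of $T$, Theorem \ref{ES} gives $e(\Gamma')\le\mu|\Gamma'|$ for all $\Gamma'\subseteq\Gamma$. For $v\in V(\Gamma)$ let $a(v)=|N_G(v)\cap W|/\mu$. By Lemma \ref{bip}, $a(v)<1$ with a bounded number of exceptions.

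Let $g\in\{\eta,2\eta,\dots,1\}$. We define two kinds of \emph{hosts}. In both cases a host is a vertex $v$ of $\Gamma$ with $a(v)\ge1-g+\eta$ such that every \emph{admissible} rooted tree has a copy in $\Gamma$ with root $v$.
\begin{itemize}
\item For a \emph{$g$-host}, the admissible trees are those with at most $g\mu$ edges.
\item For a \emph{$(g,\gamma)$-host}, where $g\le\gamma\le1$, they are the trees of depth at most two with root degree at most $g\mu$ and at most $\min\{2g,\gamma\}\mu$ edges.
\end{itemize}
A \emph{witness} for a host is a set of at most $M=k4^k$ vertices of $\Gamma$ containing one such copy of each admissible tree. Hosts with given parameters are \emph{abundant} if at least $\theta n$ of them can be given witnesses so that no vertex lies in more than $D/(10kM)$ witnesses. In that case Lemma \ref{hub} applies to these hosts.

\begin{claim}\label{abundant}
For some $g$, the $g$-hosts are abundant. If $g$ is the largest such value and $g\le\gamma\le1$, then $(h,\gamma)$-hosts are abundant for some $h\le\gamma$.
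\end{claim}
\begin{proof}
At most $2/\eta$ choices of parameters are involved. For each choice that is not abundant, take a maximal family of witnesses as in the definition, and delete the at most $50^k|W|$ vertices that cannot be used again. Fewer than $\theta n$ hosts with these parameters have a witness in the remaining graph $\Gamma'$. Since $W$ is closed,
\[e(\Gamma')+\mu\sum_{v\in V(\Gamma')}a(v)\ge(1+9\eta)\mu n.\]
Consider any weights $\sigma(v)\le\mu+1$ with sum at least $e(\Gamma')$. At least $2\eta n$ vertices satisfy $a(v)<1$ and $a(v)+\sigma(v)/\mu\ge1+3\eta$; call them \emph{good}. For a good vertex $v$, let $h(v)$ be the largest multiple of $\eta$ with $h(v)\mu\le\sigma(v)-1$. Then $\eta\le h(v)\le1$ and $a(v)\ge1-h(v)+\eta$.

Orient $\Gamma'$ so as to minimize the sum of the squared outdegrees, and let $\sigma$ be the outdegree. Every vertex reachable from $v$ has outdegree at least $\sigma(v)-1$, since otherwise we could reverse a path. Hence $\sigma(v)\le\mu+1$, and $v$ lies in a subgraph of minimum degree at least $\sigma(v)-1$. So every good $v$ is an $h(v)$-host with a witness in $\Gamma'$. As $2\theta/\eta<\eta$, the first assertion follows.

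For the second, let $P$ be the set of vertices of degree at least $\gamma\mu$ in $\Gamma'$. On $P$, define $\sigma$ by orienting $\Gamma'[P]$ as above. A good $v\in P$ is an $h(v)$-host. It is also an $(h(v),\gamma)$-host if $h(v)\le g$, because its outneighbors lie in $P$.

For $v\notin P$ put $\sigma(v)=p+\sigma'(v)\le\gamma\mu$, where $p=|N(v)\cap P|$ and $\sigma'$ is given by Lemma \ref{share} for $\Gamma'-P$. If $v$ is good, then it is an $(h(v),\gamma)$-host. Indeed, remove the $p$ largest branches of an admissible tree. At most $\sigma'(v)$ branches and $2\sigma'(v)$ edges remain, since either all removed branches have at least two vertices or all remaining branches are single vertices. Embed what remains in $\Gamma'-P$, and then embed the removed branches greedily at the neighbors of $v$ in $P$.

If the second assertion failed, every good vertex would thus be a host of a nonabundant kind with a witness in $\Gamma'$. There are fewer than $\eta n$ of these.
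\end{proof}

Fix the largest $g$ from Claim \ref{abundant}. A vertex $u$ of $T$ is \emph{heavy} if its degree exceeds $k^{3/4}$. A \emph{twig} at a heavy vertex $u$ is a component of $T-u$ that has at most $\sqrt k$ vertices and contains no end of $e_0$ or $e_1$. Its \emph{top} is its vertex adjacent to $u$. It is a \emph{star twig} if the top is adjacent to all its other vertices. Distinct twigs are disjoint.

We measure numbers and orders of twigs in units of $\mu$. Let $t(u)$ be the number of twigs at $u$, and $x(u)$ their total order. The sum of $x(u)$ over a half is at most $2$.

Let $\phi(u)$ be the least number of twigs at $u$ that must be \emph{discarded} so that $u$ and the \emph{kept} twigs form an admissible tree for $g$-hosts. Define $\psi(u)$ in the same way for $(h,\gamma)$-hosts. In these definitions we allow fractions of twigs, with number and order counted proportionally. It is optimal to keep the smallest eligible twigs, so at most one twig at $u$ is split.

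In a scheme $(e,I)$, the heavy vertices outside $I$ are \emph{outer}. The \emph{$\phi$-cost} and the \emph{$\psi$-cost} of the scheme are the sums of $\phi$ and of $\psi$ over the outer vertices.

\begin{claim}\label{embed}
(a) Every scheme has $\phi$-cost greater than $1-g$.

Moreover, if $(h,\gamma)$-hosts are abundant, then the following hold.\\
(b) Every scheme has $\psi$-cost greater than $1-h$.\\
(c) Suppose that a scheme with edge $e_0$ has $\psi$-cost at most $1-h$ on one half and $\phi$-cost at most $1-g$ on the other. Then no scheme has an outer vertex $u$ with
\begin{equation}\label{mixed}
\psi(u)\le1-h\quad\text{and}\quad\psi(u)+\sum_{w\ne u\text{ outer}}\phi(w)\le1-g.
\end{equation}
\end{claim}
\begin{proof}
(a) Suppose that $(e,I)$ has $\phi$-cost at most $1-g$. Discard the split twigs, and stop regarding a component that contains an end of $e$ as a twig. Call the outer vertices and the ends of $e$ outside $I$ \emph{special}.

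Let $Z\subseteq I$ consist of the ends of $e$ in $I$ and all neighbors of special vertices in $T-e$, except the tops of kept twigs. Now remove the special vertices and their twigs from $T-e$. The remaining forest can be cut into components of order at most $\theta^2k/16$ by deleting at most $16/\theta^2$ vertices. Add these vertices to $Z$, replacing each one outside $I$ by its at most $k^{3/4}$ neighbors.

There are at most $2k^{1/4}$ heavy vertices, each with $O(\sqrt k)$ branches that are not twigs. Hence $|Z|\le(1-g)\mu+o(k)$. Each component of $T-e-Z$ is either \emph{hosted}, that is, a special vertex with its kept twigs, or \emph{small}, that is, of order at most $\theta^2k/16$.

Apply Lemma \ref{hub} to the $g$-hosts to get $(H,R)$. We map $Z$ into $H$, and all other vertices adjacent to $Z$ into $R$. Let $U$ be the set of vertices used so far. There are three kinds of steps.
\begin{itemize}
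\item A vertex of $Z$ goes to an unused neighbor in $H$ of the image of its parent. That image has at least $(1-g+\eta)\mu-\theta k\ge|Z|+\eta\mu/2$ neighbors in $H$.
\item A small component whose parent is mapped to $z\in H$ is embedded greedily in the graph of Lemma \ref{hub}(b). Its vertices outside $I$ land in $R$.
\item A hosted component whose parent is mapped to $z$ is embedded at a neighbor of $z$ in $R$ whose witness avoids $U$. At most $D/5$ witnesses meet $U$.
\end{itemize}

Start by embedding the two ends of $e$, in $H$ or $R$ as appropriate, together with their hosted components. At most one edge $f$ of $G$ has the color of the image of $e$. If $f$ is used by a kept twig or by the edge to its top, undo that twig, discard it and add its top to $Z$. Mark both ends of $f$ as used. The three steps now complete a rainbow $T$, a contradiction.

(b) The proof is the same, with the pair $(H',R')$ obtained from the $(h,\gamma)$-hosts.

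(c) If every vertex of $R'$ has fewer than $\theta k$ neighbors in $H$, start at $e_0$ as above. Embed one half using $(H'\setminus H,R')$ and the other using $(H,R)$. This gives a rainbow $T$. So some $v\in R'$ has at least $\theta k$ neighbors in $H$.

Suppose that $(e,I)$ and $u$ satisfy \eqref{mixed}. Keep twigs at $u$ according to $\psi$, and elsewhere according to $\phi$. Start with the hosted component of $u$ at $v$. By the first inequality in \eqref{mixed}, the discarded twigs at $u$ can be embedded next using $(H',R')$, while the $o(k)$ other neighbors of $u$ in $Z$ are sent into $H$. By the second, we can continue using $(H,R)$.

It remains to cross the edge $e=pq$, where $p$ is nearer to $u$. If exactly one end is in $I$, this is an ordinary step. If both are, send $q$ to any unused vertex of $H$; the resulting color does not occur in $G$. If neither is and $p=u$, treat $e$ at the very start, as in (a).

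Otherwise the parent of $p$ is mapped to some $z\in H$. Choose neighbors $v_1,v_2\in R$ of $z$ whose witnesses avoid $U$ and each other, and such that $c(v_1v_2)$ has not been used. This is possible: among $4D/5$ neighbors with witnesses avoiding $U$, at most $D^2/(10k)$ pairs have intersecting witnesses, and at most $D^2/10$ pairs have a used color. Name them so that $c(zv_1)\ne c(v_1v_2)$. Embed the components of $p$ and $q$ at $v_1$ and $v_2$, and treat the edge of $G$ with color $c(v_1v_2)$ as in (a). Again we obtain a rainbow $T$.
\end{proof}

From now on, ``outer'' refers to $(e_1,I_1)$. For an outer vertex $u$, let $i(u)$ be the number of vertices of $I_1$ in its twigs, in units of $\mu$. Then $t(u)\le i(u)$ and $\sum i(u)\le1$.

Let $y(u)=x(u)$ if $g\ge1/2$, and let $y(u)$ be the total order of the star twigs at $u$ if $g<1/2$. A twig at $u$ that is not a star twig contains at least two vertices of $I_1$. Therefore, keeping the fraction $g/\max\{1,y(u)\}$ of the twigs counted by $y(u)$ gives
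\begin{equation}\label{phi}
\phi(u)\le\Big(1-\frac{g}{\max\{1,y(u)\}}\Big)i(u).
\end{equation}
Call an outer vertex \emph{big} if $y(u)>1$. By \eqref{phi} and Claim \ref{embed}(a), a big vertex exists. Each half contains at most one.

\begin{claim}\label{big}
Every big vertex $u$ has $x(u)<2-2g$. Two big vertices $u,u'$ have $x(u)+x(u')<3-2g$.
\end{claim}
\begin{proof}
All costs in this proof are $\phi$-costs, and we use Claim \ref{embed}(a) repeatedly. Call a heavy vertex $w$ \emph{significant} if $x(w)>g$. Then $\phi(w)\le x(w)-g$, and all other heavy vertices cost nothing.

Let $A$ be the half containing $u$, and $B$ the other half. Let $b_1,b_2$ be the costs of the two choices of a class in $B$. If $B$ has $j$ significant vertices, then $b_1+b_2\le2-jg$. If $j\le1$, one choice costs nothing. Hence
\begin{equation}\label{half}
\min\{b_1,b_2\}\le1-g.
\end{equation}
So $A$ has a significant vertex $w$ at odd distance from $u$; otherwise a scheme with edge $e_0$ costs at most $1-g$. If $A$ has a third significant vertex, then $x(u)<2-2g$.

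Suppose that it has none. We have $\phi(w)\le1-g$, since $x(w)<1$. Discarding the largest twigs first and using $x(u)\le2-g$, we also get
\[\phi(u)\le\max\{t(u)-g,\ (x(u)-g)/2\}\le1-g.\]
If $j\le1$, cut $e_0$. If $j=2$, cut an edge of $B$ that separates one significant vertex of $B$ from all other significant vertices. In both cases $I$ can contain all significant vertices of $B$, and the cost is $\phi(u)$ or $\phi(w)$. Thus $j\ge3$.

Some edge of $A$ separates one of $u,w$ from all other significant vertices. This gives a scheme with $u,w\in I$, of cost $b_1$, say. Cutting $e_0$ gives a scheme of cost $\phi(w)+b_2$. Adding the two costs, we get $\phi(w)+2-3g>2-2g$. So $x(w)>2g$, and again $x(u)<2-2g$.

Finally, suppose that $B$ contains a big vertex $u'$. Applying the above to both halves shows that there are at least three significant vertices besides $u$ and $u'$. The scheme with edge $e_0$ and $u,u'\in I$ then costs at most $4-x(u)-x(u')-3g$. This must exceed $1-g$.
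\end{proof}

In particular $g<1/2$. Put $\gamma=2g(1-g)$, so that $g\le\gamma\le\min\{2g,1/2\}$, and take $h\le\gamma$ from Claim \ref{abundant}.

\medskip\noindent\textbf{Case 1.} $2h\le\gamma$.
\medskip

Keep the fraction $h$ of the star twigs at each outer vertex $u$. This is admissible and gives $\psi(u)\le(1-h)i(u)$, contrary to Claim \ref{embed}(b).

\medskip\noindent\textbf{Case 2.} $2h>\gamma$.
\medskip

Choose a big vertex $u$ with $i(u)/y(u)$ largest, and take its smallest star twigs up to total order $\gamma$. Their number is less than $h$. Otherwise $\psi(u)\le t(u)-h$, and $(e_1,I_1)$ has $\psi$-cost at most $1-h$.

So we may keep all of them. As $h\le\gamma$, they are not all single vertices, and therefore no discarded twig is a single vertex. By Claim \ref{big},
\[\psi(u)\le\frac{x(u)-\gamma}2\le1-\gamma\le1-h.\]
As in \eqref{phi}, we also have
\[\psi(u)\le\Big(1-\frac\gamma{y(u)}\Big)i(u)=(1-g)i(u)-g\,\frac{i(u)}{y(u)}\big(2-2g-y(u)\big).\]
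An outer vertex $w$ that is not big has $\phi(w)\le(1-g)i(w)$. A second big vertex $u'$ exceeds this bound by at most $g\frac{i(u')}{y(u')}(y(u')-1)$, and $y(u')-1\le2-2g-y(u)$ by Claim \ref{big}. Hence \eqref{mixed} holds.

We check the hypothesis of Claim \ref{embed}(c). In the half containing $u$, choose the class of $u$. The twigs at heavy vertices of the other class have total order less than $1$. Either we can keep star twigs of total order $h$ among them, or we can keep all the star twigs and discard only twigs with at least three vertices. So this half has $\psi$-cost at most $\max\{1-h,1/3\}=1-h$. The other half is covered by \eqref{half}. This contradicts Claim \ref{embed}(c) and proves Theorem \ref{main}.

\section{Proof of Theorem \ref{exact}}

Let $\rho$ be the maximum in the theorem, and put $\delta=\lfloor\rho\rfloor+1$. Then $s_1\le\delta$, $m\le2\rho+2\le2\delta+1$ and $\delta\le k\le4\delta+2$. Choose $1/k\ll\zeta\ll\varepsilon\ll\alpha\ll1/\Delta$. The lower bound is \eqref{lower}.

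We use two standard facts about a tree of order $t\ge2$ and maximum degree at most $\Delta$. Each class has at least $(t-1)/\Delta$ vertices. For any root and any $1\le p\le t/(2\Delta)$, the subtree below some non-root vertex has between $p$ and $\Delta p$ vertices.

There is an edge $e$ such that both components of $T-e$ have a class of size at most $(1-\alpha)\delta$. If both components of $T-e_1$ have at least $k/(10\Delta^2)$ vertices, take $e_1$. Otherwise $T$ has a class of size at most $\delta+k/(10\Delta^2)$. Each half has at least $(k-1)/\Delta$ vertices, hence at least $k/(2\Delta^2)$ in this class, and we take $e_0$. So in Lemma \ref{core} the graph $G-W$ omits a half $X$ of $T$, and also a subtree $X'$ with a class of size at most $(1-\alpha)\delta$.

Suppose that $\AR(n,T)-\rho n$ is unbounded above, and apply Lemma \ref{core} to a sequence of colorings showing this. We pass to subsequences freely. \emph{Many} means a number tending to infinity, and \emph{few} means a bounded number.

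The \emph{excess} of a graph $G$ is $e(G)-\rho|G|$. Among all sequences of subgraphs $G$ of our representing graphs with excess tending to infinity, choose one with $|V(G)\cap W|$ constant and least. Then replace each $G$ by a smallest subgraph of maximum excess, and put $n=|G|$. Now
\begin{equation}\label{M}
\text{every nonempty }Q\subseteq V(G)\text{ meets more than }\rho|Q|\text{ edges of }G.
\end{equation}
In particular, $G$ has minimum degree at least $\delta$.

We also use the following observation.
\begin{itemize}
\item[(F)] Let $Q_1,Q_2,\dots$ be many disjoint bounded vertex sets, and let $C_1,C_2,\dots$ be disjoint color sets. Either there are $i\ne j$ such that no edge between $Q_i$ and $Q_j$ has a color in $C_i\cup C_j$, or there are many vertices each joined, for many $i$, to $Q_i$ by an edge with a color in $C_i$.
\end{itemize}
Indeed, if the first alternative fails, direct $j$ to $i$ when such an edge has a color in $C_i$. Many indices $j$ then have many outneighbors.

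Call a subgraph of $G-W$ \emph{dense} if it has at most $3\delta$ vertices and minimum degree at least $(2-\alpha)\delta$.

\begin{claim}\label{dense}
There are few disjoint dense subgraphs.
\end{claim}
\begin{proof}
Here a tree is \emph{short} if it has at most $(2-2\alpha)\delta$ vertices. A \emph{block} is a subgraph of $G$ of bounded order which, after the deletion of any one edge, contains every short rooted tree with any prescribed root. We first show that
\begin{equation}\label{nohub}
\text{no vertex is joined to many disjoint blocks by edges of distinct colors.}
\end{equation}
Suppose that $z$ is joined in this way to blocks $Q_i$ by edges $zx_i$. Let $C_i$ consist of $c(zx_i)$ and the colors of $Q_i$. We may assume that the $C_i$ are disjoint and that $z$ lies in no $Q_i$. Delete from $Q_i$ any edge of color $c(zx_i)$.

Let an edge $uv$ cut off from $T$ a subtree $T_v\ni v$ of order between $10\alpha\delta$ and $10\Delta\alpha\delta$. Let $w$ be a centroid of $T-T_v$. The components of $T-T_v-w$ are short. Map $w$ to $z$, and embed these components in distinct blocks through the edges $zx_i$. If $u=w$, do the same with $T_v$.

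If $u\ne w$, the component containing $u$ can be placed in any $Q_i$, say with $u$ at $u_i$. By Lemma \ref{lex}(b), some $c(u_iu_j)$ is not in $C_i\cup C_j$. Put that component in $Q_i$, put $T_v$ in $Q_j$ with $v$ at $u_j$, and put the others in blocks avoiding this color. In both cases $T$ is rainbow, which proves \eqref{nohub}.

Now let $Q_1,Q_2,\dots$ be many disjoint dense subgraphs. They are blocks, so by \eqref{nohub} we may assume that they have no neighbors in $W$. Obtain $Q_i^*$ from $Q_i$ by adding all vertices with at least $\delta/4$ neighbors in $Q_i$.

At most $\delta/8$ vertices are added. Otherwise there is a bipartite graph of minimum degree at least $\delta/128$ between $Q_i$ and the added vertices. Embed in it a pendant subtree of $X$ of order between $4\Delta\alpha\delta$ and $4\Delta^2\alpha\delta$, with its root in $Q_i$. At least $3\alpha\delta$ vertices land outside $Q_i$, so $X$ can be completed greedily in $Q_i$, a contradiction.

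Thus the $Q_i^*$ are $X$-free blocks. By Theorem \ref{ES} and \eqref{M}, there is an edge $x_iy_i$ of $G$ with $x_i\in Q_i^*$ and $y_i\notin Q_i^*$. By \eqref{nohub} we may assume that the sets $Q_i^*\cup\{y_i\}$ are disjoint. Apply (F) to the $Q_i^*$, with $C_i$ consisting of their colors and $c(x_iy_i)$. By \eqref{nohub}, the first alternative holds for some $i,j$.

Root the halves at the ends of $e_0$, and remove from each a pendant subtree of order between $3\alpha\delta$ and $3\Delta\alpha\delta$. Embed the two short remainders in $Q_i^*$ and $Q_j^*$, with the parents of the removed subtrees at $x_i$ and $x_j$. Together with $x_iy_i$, $x_jy_j$ and the image of $e_0$, they form a rainbow tree. The graph $G-Q_i^*-Q_j^*$ has minimum degree at least $\delta/4$. So we can embed the removed subtrees greedily from $y_i$ and $y_j$, avoiding the color of $e_0$. This gives a rainbow $T$.
\end{proof}

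Put $r=\lceil\zeta k\rceil$.

\begin{claim}\label{W0}
Some set $W_0$ of $\delta-r$ vertices has many common neighbors in $G$.
\end{claim}
\begin{proof}
Let $W'$ be a bounded closed set containing $W\cap V(G)$ and a maximal family of disjoint dense subgraphs. Then $e(G-W')<(1-\varepsilon)\delta n$. Otherwise Theorem \ref{ES} gives $|X|\ge2(1-\varepsilon)\delta$, and Theorem \ref{stab}, applied with $\alpha/4$, gives another dense subgraph or a bipartite subgraph containing $X'$. So at least $\varepsilon\delta n/2$ edges leave $W'$.

If the claim fails, few vertices have $\delta-r$ or more neighbors in $W'$. Hence at least $\varepsilon n/5$ vertices have at least $\varepsilon\delta/4$ neighbors in $W'$ and at least $r$ outside it. Apply Lemma \ref{hub} with $\theta=\zeta$. As in Claim \ref{embed}, a set $Z$ of $O(\Delta/\zeta^2)$ vertices in one class cuts $T$ into small components. The first two steps of that proof embed $T$ in $G$, a contradiction.
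\end{proof}

Let $Y$ be the set of these common neighbors. By Lemma \ref{bip}, $s_1>\delta-r$. Choose an image $f$ for $e_1$ as in the proof of that lemma. Let $W_1$ consist of $W_0$, the ends of $f$, and the ends of the edge of $G$ with color $c(f)$, if there is one. The following cannot occur.
\begin{itemize}
\item[$(*)$] A set $U\subseteq V(T)$, at distance at least two from the ends of $e_1$, contains at least $r$ vertices of $I_1$. The $\ell$ edges leaving $U$ end at distinct vertices of $I_1$. There is a copy of $T[U]$ in $G-W_1$ in which each vertex incident with these edges has at least $\ell$ neighbors in $W_0\setminus V(f)$.
\end{itemize}
Indeed, we could map $e_1$ to $f$, the $\ell$ neighbors of $U$ greedily into $W_0$, the rest of $I_1\setminus U$ into $W_0$, and all remaining vertices into $Y\setminus W_1$.

Call a vertex outside $W_1$ \emph{attached} if it has at least $2\delta/3$ neighbors in $W_0$. Since $k\le4\delta+2$, at least $\delta/10$ vertices of $I_1$ have degree at most $4$. Choose $r$ of them at distance at least five from each other and from $e_1$. Applying $(*)$ to the union of their closed neighborhoods gives that
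\begin{equation}\label{stars}
G-W_1\text{ has no $r$ disjoint stars $K_{1,4}$ with attached leaves.}
\end{equation}
Let $Z$ be the vertex set of a maximal disjoint family of such stars. Split $G-W_1-Z$ into the graph $\Gamma$ on the attached vertices and the graph $\Gamma'$ on the others. Every vertex of $G-W_1-Z$ has at most three neighbors in $\Gamma$, so $\Gamma'$ has minimum degree at least $\delta/4$.

Root $T$ at an end of $e_1$, and take a pendant subtree of order between $3\Delta^6r$ and $3\Delta^7r$. Descending four or five times to a largest branch, we get a pendant subtree with at least $r$ vertices of $I_1$, whose root is inside or outside $I_1$ as we wish. It embeds greedily in $\Gamma'$ from any vertex. With the root outside $I_1$, $(*)$ shows that no edge joins $\Gamma'$ to $W_0\setminus V(f)$. With the root in $I_1$ and its parent added to $U$, it shows that no edge joins $\Gamma'$ to $\Gamma$.

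The set $W_0\setminus V(f)$ meets $W$, because $G-W$ is $X'$-free. By the choice of $G$, deleting this set and $\Gamma$ leaves a graph whose excess is bounded above. So the number of edges meeting $\Gamma$, minus $\rho|\Gamma|$, tends to infinity.

Let $W^*\supseteq W_0$ be the set of vertices of $W_1\cup Z$ with many neighbors in $\Gamma$. Few vertices of $\Gamma$ have a neighbor outside $\Gamma\cup W^*$, and below we use only vertices far from these in $\Gamma$. For $x\in V(\Gamma)$ put $d(x)=\deg_\Gamma(x)\le3$ and $\ell(x)=|W^*\setminus N(x)|$. Let $j=2(\rho-|W^*|)+2$. The previous paragraph and \eqref{M} give
\begin{equation}\label{local}
d(x)-2\ell(x)\ge j-1\ \text{ for many }x,\qquad d(x)-\ell(x)>\frac{j-2}2\ \text{ for all $x$ that we use}.
\end{equation}
So $j\le4$. Also $\ell(x)\le|W^*|-\delta+3\le5r$. If $j\le1$, then $|W^*|\ge\delta\ge s_1$, and we reset $j=1$. Otherwise the definition of $\rho$ gives $s_j\le|W^*|+1/2$. In either case $s_j\le|W^*|$.

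\begin{claim}\label{pattern}
For every $z\in W^*$ and every rooted tree $S$ with at most $j$ vertices, $\Gamma$ contains many disjoint copies of $S$ with root adjacent to $z$.
\end{claim}
\begin{proof}
Since $\Gamma$ has bounded degree, it suffices to find many roots. For $j\le2$, use the neighbors of $z$ and \eqref{local}. For $j\ge3$, take one of the many vertices $x$ with $\ell(x)=0$ and $d(x)\ge j-1$.

If $j=3$, then $x$ is the center of a path on three vertices. It is also an end of one, unless its component is a star centered at $x$. In that case \eqref{M}, applied to the component, shows that the leaves have $\ell=0$, and we use a leaf.

If $j=4$, then \eqref{local} shows that all degrees near $x$ are at least $2$, and that vertices of degree $2$ have $\ell=0$. Since $d(x)=3$, it follows that $x$ is an end of a path on four vertices, an inner vertex of such a path, and the center of a $K_{1,3}$. For $K_{1,3}$ rooted at a leaf, take a neighbor $y$ of $x$. Use $x$ as the root if $d(y)=3$, and $y$ otherwise.
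\end{proof}

We may assume that, in each of these families of copies, corresponding vertices have the same neighbors in $W^*$. Fix one \emph{default} family for each unrooted tree on at most $j$ vertices. Call a vertex of $W^*$ \emph{bad} if it is not adjacent to all vertices of the default families. There are at most $70r$ bad vertices.

Let $e$ and $I$ attain $s_j$. If exactly one end of $e$ is in $I$, we treat $e$ as an ordinary edge and embed it in $G$. Since $k\le(4\Delta+1)|I|+8$, we can map vertices of $I$ at pairwise distance at least $11$ onto the bad vertices. When such a vertex goes to $z$, assign to each adjacent component of $T-e-I$ the corresponding family from Claim \ref{pattern}.

These components have $O(\Delta^2r)$ further neighbors in $I$, each adjacent to only one of their vertices. Map these greedily to suitable vertices of $W^*$, and map the rest of $I$ to unused vertices of $W^*$. Assign default families to all other components. Any choice of disjoint copies from the assigned families now embeds $T-e$ in $G$.

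If exactly one end of $e$ is in $I$, we have embedded $T$ in $G$. If both are, the color of $e$ is already fixed, and we choose copies avoiding it.

Finally, suppose that $e$ joins two components $S,S'$. Take many disjoint sets $Q_i$, each consisting of a copy of $S$ and a copy of $S'$ from their families. Let $C_i$ be the colors of the edges of $G$ inside $Q_i$ or between $Q_i$ and $W^*$, and apply (F). In the first alternative, take $S$ and $S'$ from the two sets obtained, and choose the other copies to avoid the color of $e$.

In the second alternative, we get $r$ disjoint stars $K_{1,4}$ outside $W_1$ whose leaves lie in distinct sets $Q_i$, each on an edge with a color in $C_i$. Put these edges in place of the edges of $G$ with the same colors. Each leaf loses at most one neighbor in $W_0$, and few vertices of $Y$ are affected, so the proof of \eqref{stars} still applies.

Every case gives a rainbow $T$. This proves Theorem \ref{exact}.

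\section{Proof of Theorem \ref{conj}}

Suppose that $c$ has more than $(k-3)n/2+2k^2$ colors. Then $n\ge2k$. Delete a leaf of $T$, and root the remaining tree at the neighbor of that leaf. By repeated use of Theorem \ref{ES}, a representing graph contains $2k$ edge-disjoint copies $T_1,\dots,T_{2k}$ of this tree, with roots $x_1,\dots,x_{2k}$. Their color sets are disjoint.

Every edge from $x_i$ to a vertex outside $T_i$ has a color of $T_i$. The roots are therefore distinct, because some vertex lies outside any two given copies. Each copy contains at most $k-2$ other roots, and $2k(k-2)<\binom{2k}2$. So there are $i\ne j$ with $x_i\notin V(T_j)$ and $x_j\notin V(T_i)$. The color of $x_ix_j$ then occurs in both $T_i$ and $T_j$, a contradiction.

\appendix
\section{Proof of Lemma \ref{share}}

For $S\subseteq N(v)$, let $\tau(v,S)$ be the maximum of $|N(u)\setminus S|$ over $u\in N(v)\setminus S$, or $0$ if $S=N(v)$. Define
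\[\sigma(v)=\min_{S\subseteq N(v)}\big(|S|+\tau(v,S)/2\big)\le\deg(v).\]

Consider a tree as in the lemma, with branches of orders $t_1\ge\dots\ge t_q$. Then $t_i+\dots+t_q\le2(\sigma(v)-i+1)$ for each $i$, because either all earlier branches have order at least two or all these branches have order one. By the definition of $\sigma$, we can choose distinct neighbors $u_1,\dots,u_q$ of $v$ such that $u_i$ has at least $2(\sigma(v)-i+1)$ neighbors outside $\{u_1,\dots,u_{i-1}\}$. Choosing the leaves at $u_q,\dots,u_1$ greedily, in this order, embeds the tree.

It remains to bound $\sum\sigma(v)$. Let $S_v$ attain the minimum, and write $\tau(v)=\tau(v,S_v)$. Call an edge $uv$ \emph{unpaid} if $u\notin S_v$ and $v\notin S_u$, and \emph{double} if $u\in S_v$ and $v\in S_u$. Let $p(v)$ and $b(v)$ count the unpaid and the double edges at $v$, and put $E(v)=\tau(v)+b(v)-p(v)$. Then
\[2\sum_v\sigma(v)-2e(G)=\sum_vE(v),\]
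so we must show that the last sum is nonnegative.

Let $yz$ be an unpaid edge. Each unpaid neighbor of $y$ or $z$ lies in $N(z)\setminus S_y$ or in $N(y)\setminus S_z$. An unpaid neighbor of $z$ that belongs to $N(y)\setminus S_y$ lies in both sets. The two sets have at most $\tau(y)$ and $\tau(z)$ elements. Counting, we get
\begin{equation}\label{pair}
E(y)+E(z)\ge|\{u: uz\text{ is unpaid and }y\in S_u\}|.
\end{equation}
In particular, no unpaid edge joins two vertices with $E<0$.

For a vertex $y$ with $E(y)<0$, put $w_y=-E(y)/p(y)$. Since $\tau(y)\ge1$, we have $0<w_y<1$. Fix $z$ with $E(z)\ge0$, and let $Q$ be the set of its unpaid neighbors with $E<0$. It suffices to prove $E(z)\ge\sum_{y\in Q}w_y$, and then to sum over $z$.

For $y\in Q$, let $i_y$ count the $u\in Q$ with $y\in S_u$, and let $o_y$ count the $u\in Q$ not adjacent to $y$, including $y$ itself. Then $\tau(y)+b(y)\ge|Q\setminus S_y|+b(y)\ge i_y+o_y$. By \eqref{pair}, $E(z)\ge w_yp(y)+i_y$. Therefore
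\[(1-w_y)E(z)\ge w_y\big(\tau(y)+b(y)\big)+(1-w_y)i_y\ge i_y+w_yo_y.\]

Multiply by $w_y$ and sum over $y\in Q$. On the right, each $y$ contributes $w_y^2$ by itself, and each nonadjacent pair $\{y,u\}$ contributes $w_y^2+w_u^2$. An adjacent pair is not unpaid, so it contributes at least one of $w_y,w_u$. In both cases the pair contributes at least $w_yw_u(2-w_y-w_u)$. Hence
\[E(z)\sum_{y\in Q}w_y(1-w_y)\ge\sum_{y\in Q}w_y(1-w_y)\sum_{u\in Q}w_u,\]
as required.

\end{document}
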